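# Adjoining a conformal vector to a Möbius vertex algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every simple self-dual Möbius vertex algebra $U$ of CFT type and every $c\in\mathbb C$ we attach a simple self-dual vertex operator algebra $U^\sharp$ of central charge $c$. It needs only two additional generators, both of weight two. If $U$ is $C_2$-cofinite, the associated variety of $U^\sharp$ is a finite cover of the plane. If $U$ is purely even and strongly finitely generated, we recover it as a tensor factor of one of the infrared limits of $U^\sharp$ defined by Dong, Gao, Ren and Zhu. We also construct simple vertex operator superalgebras whose associated variety is a plane but which are not strongly finitely generated.

## 0. Introduction

Adamović and Milas [AM] proved that the triplet algebra $\mathcal W(p)$ is $C_2$-cofinite but irrational. They did so by studying Zhu's algebra $A(V)$ together with the Poisson algebra $R(V)=V/C_2(V)$. How much these two algebras say about $V$ has remained a central question.

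Dong, Gao, Ren and Zhu [DGRZ] recently showed that a simple, strongly finitely generated vertex operator algebra of CFT type is $C_2$-cofinite as soon as $A(V)$ is finite-dimensional. For unitary algebras the finite generation hypothesis can be dropped [DRXZ]. The main tool of [DGRZ] is a simple Möbius vertex algebra $\mathcal A_p$ attached to each point $p$ of the associated variety $X_V=\operatorname{Specm}R(V)$. We call $\mathcal A_p$ the *infrared limit* of $V$ at $p$.

Two major problems remain. The first is whether rationality implies strong finite generation, which would complete the proof of Zhu's conjecture. The second is the conjecture of Arakawa and Moreau [ArM] that $X_V$ is equidimensional for simple $V$. **We settle neither problem, and our results are considerably more modest.** We determine, up to two free fields, which algebras occur as infrared limits, and we show that finite strong generation cannot be detected on $X_V$ for superalgebras.

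Throughout, vertex algebras may have an odd part and have integral weights. The usual signs are understood. We write $U$ for a simple Möbius vertex algebra with operators $S(-1),S(0),S(1)$ such that
$$U=\bigoplus_{n\ge0}U_n,\qquad U_0=\mathbb C\mathbf 1,\qquad \dim U_n<\infty,\qquad S(1)U_1=0 .$$
Such an algebra has a nondegenerate invariant bilinear form [Li1], [Ro]. It need not have a conformal vector.

**Theorem A.** *For every $c\in\mathbb C$ there is a simple self-dual vertex operator algebra $U^\sharp$ of CFT type and central charge $c$, with conformal vector $\omega$ and a vector $M$ of weight two, such that:*

1. $\displaystyle\sum_n(\dim U^\sharp_n)q^n=\Big(\sum_n(\dim U_n)q^n\Big)\prod_{n\ge2}(1-q^n)^{-2}$;
2. $R(U^\sharp)/(\bar M)\cong R(U)[\bar\omega]$;
3. $U^\sharp$ *is strongly finitely generated if and only if $U$ is.*

**Theorem B.** *If $U$ is $C_2$-cofinite, then $(\bar\omega,\bar M):X_{U^\sharp}\to\mathbb C^2$ is finite and surjective.*

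**Theorem C.** *Suppose that $U$ is purely even and strongly finitely generated. Then there is a point $p\in X_{U^\sharp}$ with*
$$\mathcal A_p\cong \mathcal F_1\otimes\mathcal F_3\otimes U .$$
*Here $\mathcal F_h$ is freely generated by one even field $\phi$ of weight $h$ with $\phi(z)\phi(w)\sim(z-w)^{-2h}$.*

Thus the conformal vector of $V$ places no restriction on the third factor.

**Theorem D.** *For every $c$ there are simple self-dual vertex operator superalgebras $V$ of CFT type and central charge $c$ which are not strongly finitely generated, although $R(V)_{\rm red}$ is a polynomial ring in two variables. The dimensions $\dim V_n$ can be made to grow faster than any given sequence.*

For $U=\mathbb C$ we obtain the algebra $W(2,2)$ of Zhang and Dong [ZD]. Several ingredients of the construction are known. Coordinate changes and projective connections are treated in [FB]. Coupling a theory to a reparametrization field through the Schwarzian derivative is a familiar idea in physics (see [CJ]). Section 2 uses a smash product in the spirit of [Li2], and Theorem B rests on Zhu's trace recursion [Zhu].

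## 1. The vertex algebra $U^\flat$

We first pull $U$ back along a universal change of coordinate. Put
$$B=\mathbb C[x_1^{\pm1},x_2,x_3,\dots],\qquad \gamma(z)=\sum_{n\ge1}x_nz^n .$$
Let $\partial_B$ be the derivation of $B$ with $\partial_B\gamma(z)=\gamma'(z)-x_1$. For $b\in B$ write $b(z)=e^{z\partial_B}b$. Then
$$e^{z\partial_B}\gamma(w)=\gamma(z+w)-\gamma(z).\tag{1.1}$$
On $\widehat U=B\otimes U$ define
$$Y(b\otimes a,z)=b(z)\,Y_U(a,\gamma(z)),\qquad \partial=\partial_B+x_1S(-1).$$
The substitution makes sense because $x_1$ is invertible.

**Lemma 1.1.** *$\widehat U$ is a vertex algebra, and $B$ is central in it.*

*Proof.* The vacuum axioms are clear. Let $Y_U'$ denote the derivative of $Y_U$ in its formal variable. Then
$$[\partial,Y_U(a,\gamma(z))]=(\gamma'(z)-x_1)Y_U'(a,\gamma(z))+x_1Y_U'(a,\gamma(z))=\frac{d}{dz}Y_U(a,\gamma(z)).$$
Together with $[\partial,b(z)]=b'(z)$, this gives translation covariance. Locality follows from locality in $U$, since $\gamma(z)-\gamma(w)$ is $z-w$ times a unit of $B[[z,w]]$. ∎

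For $n\ge0$ let $\ell_n$ be the derivation of $B$ with $\ell_n\gamma(z)=z^{n+1}\gamma'(z)$, acting on the first factor of $\widehat U$. Put $\ell_{-1}=\partial$. For $i=0,1$ let $k_i$ be the derivation of $B$ with $k_i\gamma=-\gamma^{i+1}$, and put $K_i=k_i+S(i)$.

**Lemma 1.2.** *For $m,n\ge-1$ and $v\in\widehat U$ we have $[\ell_m,\ell_n]=(m-n)\ell_{m+n}$ and*
$$[\ell_n,Y(v,z)]=\sum_{j=0}^{n+1}\binom{n+1}{j}z^{n+1-j}\,Y(\ell_{j-1}v,z).\tag{1.2}$$
*Moreover,*
$$[K_0,Y(v,z)]=Y(K_0v,z),\qquad [K_1,Y(v,z)]=Y(K_1v,z)+2\gamma(z)Y(K_0v,z),\tag{1.3}$$
*and $K_0,K_1$ commute with $\ell_n$ for $n\ge0$.*

*Proof.* The commutators between these operators are checked on $\gamma(z)$, using also $\ell_nx_1=\delta_{n,0}x_1$ for $n\geq 0$. By the Leibniz rule it suffices to check (1.2) and (1.3) for $v\in B$ and for $v\in U$.

For $v\in B$, formula (1.2) follows from
$$e^{-z\partial}\ell_ne^{z\partial}=\sum_j\binom{n+1}{j}z^{n+1-j}\ell_{j-1}.$$
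For $v\in U$ and $n\ge0$, both sides equal $z^{n+1}\frac d{dz}Y_U(v,\gamma(z))$.

For $v\in U$, formula (1.3) is the Möbius covariance of $Y_U$. For $v\in B$, put $\gamma_z(w)=\gamma(z+w)-\gamma(z)$. Then (1.3) follows from (1.1) and the identities
$$k_0\gamma_z=-\gamma_z,\qquad k_1\gamma_z=-\gamma_z^2-2\gamma(z)\gamma_z .\qquad ∎$$

By (1.3),
$$U^\flat=\ker K_0\cap\ker K_1$$
is a vertex subalgebra of $\widehat U$. It is stable under all the $\ell_n$. It contains the central vector
$$M=\frac{x_3}{x_1}-\frac{x_2^2}{x_1^2},$$
which is one sixth of the Schwarzian derivative of $\gamma$ at the origin. For $n\ge0$ we have $\ell_nx_k=(k-n)x_{k-n}$ if $k>n$, and $\ell_nx_k=0$ otherwise. Hence
$$\ell_0M=2M,\qquad \ell_1M=0,\qquad \ell_2M=\mathbf 1,\qquad \ell_nM=0\quad(n\ge3).\tag{1.4}$$
Put $B^\flat=B\cap U^\flat$.

**Proposition 1.3.**

1. *Setting $x_1=1$ and $x_2=0$ gives a linear isomorphism*
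$$\rho:U^\flat\to\mathbb C[x_3,x_4,\dots]\otimes U.$$
*It carries $\ell_0$ to the grading in which $x_k$ has weight $k-1$ and $U$ has its given weights.*
2. *$B^\flat=\mathbb C[M,\partial M,\partial^2M,\dots]$, and $U^\flat$ is a free $B^\flat$-module.*
3. *Setting $\gamma(z)=z$ gives a surjective homomorphism $\pi:U^\flat\to U$ with $\pi\ell_i=S(i)\pi$ for $i=-1,0,1$. Its kernel is $\mathfrak mU^\flat$, where $\mathfrak m=(M,\partial M,\dots)\subset B^\flat$.*

*Proof.* The operator $K_1$ is locally nilpotent. The element $s=-x_2/x_1^2$ satisfies $k_1s=1$. Hence $\widehat U=\mathbb C[s]\otimes\ker K_1$, so that $\ker K_1\cong\widehat U/x_2\widehat U$.

Since $[K_0,K_1]=-K_1$, the operator $K_0$ acts on $\ker K_1$, and it does so semisimply with integral eigenvalues. Multiplication by $x_1$ is invertible on $\ker K_1$ and lowers the eigenvalue by one. So $\ker K_1=\mathbb C[x_1^{\pm1}]\otimes U^\flat$, and $\rho$ is bijective.

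On $U^\flat$ we have $\ell_0=\ell_0+K_0$, and $(\ell_0+k_0)x_k=(k-1)x_k$. This proves (1).

The case $U=\mathbb C$ gives $\rho(B^\flat)=\mathbb C[x_3,x_4,\dots]$. Also, $\rho(\partial^kM)$ is a nonzero multiple of $x_{k+3}$ plus a polynomial in $x_3,\dots,x_{k+2}$. This gives (2).

By (1.1), evaluation at $\gamma(z)=z$ is a homomorphism $\widehat U\to U$. For $i=0,1$ the derivation $\ell_i+k_i$ vanishes at $\gamma(z)=z$. On $U^\flat$ we have $\ell_i=(\ell_i+k_i)+S(i)$, so $\pi\ell_i=S(i)\pi$. The remaining assertions of (3) follow from (1) and (2). ∎

For $n\ge2$ the derivation $\ell_n$ kills $x_1$ and $x_2$. Under $\rho$ it therefore becomes
$$\frac{\partial}{\partial x_{n+1}}+\sum_{k\ge n+3}(k-n)\,x_{k-n}\frac{\partial}{\partial x_k}.\tag{1.5}$$

## 2. The vertex operator algebra $U^\sharp$

By Lemma 1.2, the formula $[\omega_\lambda v]=\sum_{j\ge0}\frac{\lambda^j}{j!}\ell_{j-1}v$ makes the Virasoro Lie conformal algebra act on $U^\flat$ by conformal derivations. Let $\mathfrak g$ be the Lie algebra of modes of the semidirect product. It is spanned by the Virasoro algebra and the modes $v_n$ with $v\in U^\flat$, and
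$$[L(m),v_n]=\sum_{j\ge0}\binom{m+1}{j}(\ell_{j-1}v)_{m+n+1-j}.\tag{2.1}$$

Let $\mathfrak g_+$ be spanned by all the $v_n$, the $L(m)$ with $m\ge-1$, and the Virasoro central element. By (1.2), $\mathfrak g_+$ acts on $U^\flat$, with $L(m)$ acting as $\ell_m$ and the central element as $c$. Define
$$U^\sharp=\operatorname{Ind}_{\mathfrak g_+}^{\mathfrak g}U^\flat,\qquad \omega=L(-2)\mathbf 1 .$$
By the PBW theorem,
$$U^\sharp\cong\mathbb C[L(-2),L(-3),\dots]\otimes U^\flat\tag{2.2}$$
as graded vector spaces.

The fields $L(z)$ and $v(z)$ are mutually local and translation covariant, and they generate $U^\sharp$ from the vacuum. By the existence theorem [Kac, Theorem 4.5], $U^\sharp$ is a vertex operator algebra of central charge $c$. It contains $U^\flat$ as a vertex subalgebra.

Formula (2.2) and Proposition 1.3 show that $U^\sharp$ is of CFT type and prove Theorem A(1). Moreover, $\pi$ is bijective in weights $0$ and $1$, so $L(1)U^\sharp_1=0$.

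**Theorem 2.1.** *$U^\sharp$ is simple and self-dual.*

*Proof.* Let $I$ be a nonzero ideal. It is graded by $L(0)$. We first show that $I\cap U^\flat\ne0$.

Write $Y(M,z)=\sum M(n)z^{-n-2}$. By (1.4) and (2.1),
$$[M(n),L(-m)]=(m+n)M(n-m)+\frac{n^3-n}{6}\delta_{m,n}.$$
Since $M$ is central in $U^\flat$, we have $M(j)U^\flat=0$ for $j\ge-1$.

Filter $U^\sharp$ by the number of factors $L(-m)$, and let $y_m$ be the symbol of $L(-m)$. For $n\ge2$ the operator $M(n)$ lowers this filtration by one. On $\mathbb C[y_2,y_3,\dots]\otimes U^\flat$ it induces
$$\frac{n^3-n}{6}\frac{\partial}{\partial y_n}+\sum_{m\ge n+2}(m+n)M(n-m)\frac{\partial}{\partial y_m}.$$
Suppose $v\in I$ does not lie in $U^\flat$. Let $n$ be the largest index for which $y_n$ occurs in the symbol of $v$. Then $M(n)v$ is nonzero and has smaller filtration degree. Repeating this gives a nonzero homogeneous vector $v\in I\cap U^\flat$.

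If $\rho(v)\notin U$, let $x_k$ be the variable of largest index occurring in $\rho(v)$. By (1.5),
$$\rho(\ell_{k-1}v)=\partial\rho(v)/\partial x_k\ne0 .$$
This step lowers the weight, so after finitely many steps we reach $v\in I\cap U^\flat$ with $0\ne\rho(v)\in U$.

Thus $\pi(I\cap U^\flat)$ is a nonzero ideal of $U$, and so it contains $\mathbf 1$. Since $I\cap U^\flat$ is graded and $\pi$ is bijective in weight zero, $\mathbf 1\in I$.

Self-duality follows from simplicity and $L(1)U_1^\sharp=0$ by [Li1]. ∎

## 3. The $C_2$-algebra and the associated variety of $U^\sharp$

**Proposition 3.1.** *We have $R(U^\sharp)=R(U^\flat)[\bar\omega]$, a polynomial ring over $R(U^\flat)$, and $R(U^\flat)/(\bar M)=R(U)$.*

*Proof.* The second assertion follows from Proposition 1.3(3), because $\partial^kM\in C_2(U^\flat)$ for $k\ge1$.

For the first, let $\Sigma=\{\omega\}\cup U^\flat$. This set strongly generates $U^\sharp$. Let $N$ be the span of the vectors $s_{-n}w$ with $s\in\Sigma$, $n\ge2$ and $w\in U^\sharp$.

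The nonnegative products of elements of $\Sigma$ lie in the span of $\Sigma$ and $\partial\omega$. So the commutator formula gives $s_{-1}N\subset N$. For $k\ge1$ the iterate formula reads
$$(s_{-k}a)_{-n}w=\sum_{j\ge0}(-1)^j\binom{-k}{j}\big(s_{-k-j}a_{j-n}w\mp a_{-k-n-j}s_jw\big).$$
Induction on the length of a monomial in the negative modes of $\Sigma$ now shows that $N=C_2(U^\sharp)$.

Using (2.2), define $\sigma:U^\sharp\to R(U^\flat)[y]$ by
$$\sigma(L(-2)^kv)=y^k\bar v\quad(v\in U^\flat),\qquad \sigma(L(-m)U^\sharp)=0\quad(m\ge3).$$
Then $\sigma L(-2)=y\sigma$.

For $m,n\ge2$, formula (2.1) writes $[L(-m),v_{-n}]$ in terms of modes of $U^\flat$ of index at most $-2$. By induction on the number of Virasoro factors in $w$, we get $\sigma(v_{-n}w)=0$ for $n\ge2$.

Thus $\sigma$ vanishes on $N$. It induces a left inverse to the natural surjection $R(U^\flat)[y]\to R(U^\sharp)$, which is therefore an isomorphism. ∎

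This proves Theorem A(2). A vertex algebra of CFT type is strongly finitely generated exactly when its $C_2$-algebra is finitely generated. So Theorem A(3) follows from the graded Nakayama lemma.

It is not evident that $\bar M$ is non-nilpotent, since the relations of $U$ are deformed by $M$ in $U^\flat$. We prove this by taking a trace.

*Proof of Theorem B.* Let $E_{2k}(q)=G_{2k}(\tau)/(2\pi i)^{2k}$ be the Eisenstein series. For $k\ge2$ write $E_{2k}=e_{2k}(E_4,E_6)$, where $e_{2k}\in\mathbb C[e_4,e_6]$. Let $O\subset\mathbb C[e_4,e_6]\otimes U^\flat$ be the $\mathbb C[e_4,e_6]$-span of the vectors
$$a_{-2}b+\sum_{k\ge2}(2k-1)e_{2k}\,a_{2k-2}b,\qquad a,b\in U^\flat .$$
Put $\mathcal M=(\mathbb C[e_4,e_6]\otimes U^\flat)/O$.

Since $M$ is central, $M_{-1}$ preserves $O$. So $\mathcal M$ is a graded module over $P=\mathbb C[m,e_4,e_6]$, where $m$ acts as $M_{-1}$ and the three variables have degrees $2,4,6$. We have
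$$\mathcal M/(e_4,e_6)\mathcal M=R(U^\flat),\qquad \mathcal M/(m,e_4,e_6)\mathcal M=R(U).$$
As $R(U)$ is finite-dimensional, $\mathcal M$ is finitely generated over $P$.

We claim that $\mathcal M$ is faithful. Consider Zhu's second vertex operators $Y[a,z]=Y(e^{zL(0)}a,e^z-1)$. There is an isomorphism $\Theta$ from $(U^\sharp,Y)$ to $(U^\sharp,Y[\;])$ of the form
$$\Theta=\cdots\exp\big(-\tfrac1{12}L(2)\big)\exp\big(\tfrac12L(1)\big),$$
where the omitted factors are exponentials of multiples of $L(j)$, $j\ge3$ [DGRZ, Lemma 2.2]. It preserves $U^\flat$. By (1.4), $\Theta M=M-\frac1{12}\mathbf 1$.

Regard $U$ as a graded $U^\flat$-module through $\pi$, and define the formal series
$$Z(v)=\operatorname{str}_U\,o(\Theta v)\,q^{S(0)},\qquad v\in U^\flat .$$
Extend $Z$ by $e_4\mapsto E_4$ and $e_6\mapsto E_6$. Zhu's recursion [Zhu, §4.3] says that $Z(O)=0$. Its proof uses only the Jacobi identity and the grading, so it applies without a conformal vector.

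Since $\pi(\Theta M)=-\frac1{12}\mathbf 1$, we have $Z(M_{-1}v)=-\frac1{12}Z(v)$. Hence, if a homogeneous $f\in P$ annihilates $\mathcal M$, then
$$f\big(-\tfrac1{12},E_4,E_6\big)\,Z(\mathbf 1)=0.$$
Now $Z(\mathbf 1)=1+O(q)$, and $E_4,E_6$ are algebraically independent. So $f(-\frac1{12},e_4,e_6)=0$, and homogeneity gives $f=0$. This proves the claim.

A finitely generated faithful module has a nonzero fiber at every point. The fiber of $\mathcal M$ at $(u,0,0)$ is $R(U^\flat)/(\bar M-u)$, so this algebra is nonzero for all $u\in\mathbb C$. Also $R(U^\flat)$ is finite over $\mathbb C[\bar M]$. Proposition 3.1 now gives the theorem. ∎

*Proof of Theorem D.* For $h\ge1$ let $\Psi_h$ be freely generated by two odd fields of weight $h$ with
$$\psi^+(z)\psi^-(w)\sim(z-w)^{-2h},\qquad \psi^\pm(z)\psi^\pm(w)\sim0 .$$
It is a simple Möbius algebra, and $R(\Psi_h)$ is an exterior algebra on two generators. For $h=1$ these are the symplectic fermions, whose even part is $\mathcal W(2)$ [Abe].

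Choose positive integers $d_h$ and put
$$U=\bigotimes_{h\ge2}\Psi_h^{\otimes d_h},\qquad V=U^\sharp .$$
The algebra $U$ satisfies our hypotheses, and $\dim V_h\ge2d_h$. Its $C_2$-algebra is an exterior algebra on infinitely many generators. So $V$ is not strongly finitely generated.

By Proposition 3.1 and Nakayama's lemma, $R(U^\flat)$ is generated by $\bar M$ and odd elements, and the odd elements are nilpotent. Suppose $\bar M$ were nilpotent. Such a relation involves only finitely many tensor factors, so it would hold for a $C_2$-cofinite subalgebra of $U$. This contradicts Theorem B.

Since $R(U^\flat)$ is graded, $\bar M$ then satisfies no polynomial relation modulo nilpotents. Hence $R(V)_{\rm red}=\mathbb C[\bar\omega,\bar M]$. ∎

## 4. Infrared limits

We recall the construction of [DGRZ]. Let $V$ be a purely even, strongly finitely generated vertex operator algebra of CFT type. View $p\in X_V$ as a linear functional on $V$. For $r\ge1$ put
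$$\mathcal E_r=\{a\in V: p(a_nV)=0\text{ whenever }n+1<r\}.$$
Let $\mathcal G^s$ be the span of the vectors $a^1_{n_1}\cdots a^k_{n_k}\mathbf 1$ with $a^j\in \mathcal E_{r_j}$ and $\sum_j(r_j/2-n_j-1)\ge s$. By [DGRZ, Theorem 4], $\mathcal A_p=\operatorname{gr}_{\mathcal G}V$ is a simple Möbius vertex algebra.

Now let $V=U^\sharp$, with $U$ as in Theorem C. We construct an explicit filtration and then identify it with $\mathcal G$.

Put
$$F^sU^\flat=\sum_{n+r\ge s}U^\flat_n\cap\mathfrak m^rU^\flat .$$
The ideal $\mathfrak m$ is central and stable under $\partial$. So this filtration satisfies
$$(F^s)_nF^t\subset F^{s+t-n-1}.\tag{4.1}$$
By Proposition 1.3, $\operatorname{gr}U^\flat=B^\flat\otimes U$ as a vertex algebra, and $M$ now has degree $3$.

Each $\ell_n$ maps $F^s$ into $F^{s-n-1}$. For $n\le1$ it preserves the powers of $\mathfrak m$, so the induced map of degree $-n-1$ is zero. For $n\ge2$ the induced map is $\partial/\partial x_{n+1}$, by (1.5).

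Put $J=\omega-\mathbf 1$, and give $J_n$ degree $-n$. Let $F^sV$ be the span of the vectors
$$J_{-n_1}\cdots J_{-n_k}v,\qquad n_i\ge1,\quad v\in F^tU^\flat,\quad t+\textstyle\sum_i n_i\ge s .$$

**Lemma 4.1.** *This filtration is separated and satisfies (4.1), and $\operatorname{gr}_FV\cong\mathcal F_1\otimes\mathcal F_3\otimes U$.*

*Proof.* We have
$$[J_m,J_n]=(m-n)\delta_{m+n,0}+(m-n)J_{m+n-1}+\frac c2\binom m3\delta_{m+n,2}.$$
The last two terms have degree strictly greater than $-m-n$.

Give $v_n$ degree $t-n-1$ for $v\in F^tU^\flat$. By (2.1), $[J_m,v_n]$ then has degree at least $t-m-n-1$. So the modes form a filtered Lie algebra acting compatibly on $V$, and (4.1) follows from the iterate formula.

Apply the ordered monomials in the $J_{-n}$ to a basis of $U^\flat$ adapted to $F$. This gives a basis of $V$ adapted to $F$. Hence $F$ is separated and
$$\operatorname{gr}_FV=\mathbb C[J_{-1},J_{-2},\dots]\otimes B^\flat\otimes U .$$

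In this algebra $U$ commutes with $J$ and $M$, and
$$J(z)J(w)\sim\frac2{(z-w)^2},\qquad J(z)M(w)\sim\frac1{(z-w)^4},\qquad M(z)M(w)\sim0 .$$
The field $\widetilde M=M-\frac1{12}\partial^2J$ commutes with $J$ and satisfies
$$\widetilde M(z)\widetilde M(w)\sim-\tfrac53(z-w)^{-6}.$$
Rescaling $J$ and $\widetilde M$ gives the isomorphism. ∎

*Proof of Theorem C.* Let $p$ be the projection $V\to V/F^1V=\mathbb C$. By (4.1) it kills $C_2(V)$ and is multiplicative for the $(-1)$-product. So $p\in X_V$. Write $A=\operatorname{gr}_FV$, and put $F^s=F^{\lceil s\rceil}$ for half-integers $s$.

Let $0\ne a\in \mathcal E_r$, and let $\bar a\in A_s$ be its symbol. By Lemma 4.1, $A$ has a nondegenerate invariant bilinear form. The formula for this form, together with skew-symmetry, provides a vector $\bar b\in A_t$ with $t\le s$ and $\bar a_{s+t-1}\bar b\ne0$.

Thus $p(a_{s+t-1}b)\ne0$ for any lift $b$ of $\bar b$. By the definition of $\mathcal E_r$, this forces $r\le s+t\le2s$. Hence $\mathcal E_r\subset F^{r/2}$, and (4.1) gives $\mathcal G^s\subset F^s$ for all $s$.

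We obtain a unital graded homomorphism $\mathcal A_p\to A$. It is injective because $\mathcal A_p$ is simple. If $\mathcal G^s=F^s$, then injectivity in degree $s$ gives $\mathcal G^{s+1/2}=F^{s+1/2}$. By induction $\mathcal G=F$, so $\mathcal A_p=A$. ∎

## 5. Final remarks and future work

(i) Theorem D shows that, for simple superalgebras, finite type of the reduced associated variety does not force strong finite generation. It is not a counterexample to Zhu's conjecture, since $\bar\omega$ is never nilpotent in $R(U^\sharp)$. We do not know whether a simple vertex operator algebra can have a nil but infinite-dimensional $C_2$-algebra.

(ii) By Theorem A(1), the limit of $t\log\sum_n(\dim U_n)e^{-tn}$ as $t\downarrow0$, when it exists, increases by exactly $\pi^2/3$ on passing to $U^\sharp$. So a proof that simple, strongly finitely generated vertex operator algebras have rational effective central charge would also have to cover algebras with no conformal vector. We do not know whether this rationality holds even for $C_2$-cofinite $U$.

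(iii) We expect the cover in Theorem B to be bijective, but we have not proved this.
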